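\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\hh}{\mathcal H}
\newcommand{\mm}{\mathcal M}
\newcommand{\ff}{\mathcal F}
\newcommand{\pp}{\mathcal P}
\newcommand{\rr}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hardy--Sobolev spaces of every order]{Harmonic functions on hyperbolic balls:\\ Hardy--Sobolev spaces of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Hardy--Sobolev spaces $\hh^p_k$ of harmonic functions on the real hyperbolic ball $\B_n$, and on the other rank one symmetric spaces of non-compact type, for all $0<p<\infty$ and all orders $k$. Grellier and Jaming treated the real ball for $k\le n-2$. On that ball, maximal and square functions define the same space, except when $n$ is odd, $k=n-1$ and $p<1$, where they do not. For odd $n$ and $k\ge n-1$, the space reduces to the constants exactly when $kp\ge n-1$. We also determine the spaces defined by normal derivatives alone. An exceptional even order appears on the quaternionic and octonionic balls.
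\end{abstract}
\maketitle

\section{Introduction}

This paper concerns Hardy--Sobolev spaces of functions that are harmonic for the Laplace--Beltrami operator of a hyperbolic ball. The real ball $\B_n$, $n\ge3$, is the main example. The complex, quaternionic and octonionic balls are treated at the same time.

Our point of departure is the work of Grellier and Jaming \cite{GJ}, which we quote in its arXiv version. Let $\hh^p_k$ consist of the harmonic functions whose derivatives up to order $k$ have a maximal function in $L^p$, and define $\hh^p_{k,N}$ in the same way with powers of the normal derivative $N$. For $k\le n-2$, Theorems A and B of \cite{GJ} identify the boundary values of $\hh^p_k$ and, for $p<2$, characterize it by area integrals. For the same $k$, Theorem C of \cite{GJ} states that $\hh^p_{k,N}=\hh^p_k$ if $k$ is even, and gives an interior description of $\hh^p_{k,N}$ if $k$ is odd. The model for these results is the theory on the complex ball \cite{ABC,BBG}. The order $k=0$ is well understood \cite{Ci,Ja1,St}, and we claim no novelty for it.

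There is a reason for the bound on $k$. In odd dimension, $N^{n-1}u$ has a boundary distribution only if $u$ is constant \cite{Ja1}; see \cite{Gr,BBG,Ja2} for other balls. For Bergman--Besov norms with $p\ge1$, \"Ureyen \cite{Ur}, following \cite{BEY}, allows derivatives of any order, but the smoothness that they characterize stays below $n-1$. Tan and Li \cite{TL} show on the half-space that a bounded normal derivative does not force a bounded gradient.

We remove the restrictions on $k$ and $p$. On the real ball the answer is as follows.
\begin{itemize}
\item The equivalence of maximal and square functions holds for all $(n,k,p)$, except for $n$ odd, $k=n-1$, $p<1$. In that case one implication holds and the other is false. In every case we describe the boundary values.
\item For $n$ odd and $k\ge n-1$, the space $\hh^p_k$ contains non-constant functions if and only if $kp<n-1$.
\item $\hh^p_{k,N}\ne\hh^p_k$ if and only if $k$ is odd and $k\le n-2$. The boundary values of $\hh^p_{k,N}$ then form the Triebel--Lizorkin space $F^k_{p,\infty}$.
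\end{itemize}
The first two statements reflect the fact that, for $p<1$, a non-zero distribution in a Hardy space can vanish almost everywhere; compare \cite{Sh}.

The method is to expand $u$ near the boundary, one dyadic block of frequencies at a time. Several tools are borrowed. The idea of finding an elliptic equation for $N^ku$ comes from \cite{BBG,GJ}. Maximal functions of blocks and reproducing formulas are used as in \cite{Pe,BPT}, and distribution inequalities as in \cite{FS}. Two arguments imitate the proof of the Burkholder--Davis--Gundy inequalities by It\^o's formula. One example uses functions of Ryll--Wojtaszczyk type \cite{RW}.

Section 2 contains the setting and the theorems, and Section 3 the technical lemmas. Hardy spaces are treated in Section 4 and Hardy--Sobolev spaces in Section 5. Section 6 gives the examples that complete the proofs.

\section{Statement of the problem and results}

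\subsection{The hyperbolic balls and their Laplacian}
Consider a rank one symmetric space of non-compact type and of real dimension $n\ge3$. Let $b=0,1,3,7$ according as it is real, complex, quaternionic or octonionic, and put
\[
a=n-1-b,\qquad Q=a+2b .
\]
Thus $Q=n-1$ in the real case, and $Q$ is odd only when $b=0$ and $n$ is even. We identify the space with $\B_n$. The point at distance $\varrho$ from the origin in the direction $\xi\in\Sp=\Sp^{n-1}$ is $\tanh(\varrho/2)\xi=e^{-t}\xi$. We write $u(t,\xi)$ for $u(e^{-t}\xi)$, so that $N=\sum x_i\partial_{x_i}=-\partial_t$.

The sphere carries the Hopf fibration, whose fibres are great $b$-spheres (single points if $b=0$). The round metric splits into horizontal and vertical parts $g_H+g_V$. Accordingly $-\Delta_{\Sp}=L+V$, where $L,V\ge0$ commute, and $V=0$ if $b=0$. The hyperbolic metric is $(dt^2+g_H+\coth^2t\,g_V)/\sinh^2t$, and its Laplacian is
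\[
D=\sinh^2t\,\bigl(\partial_t^2-\omega\,\partial_t-L-\tanh^2t\;V\bigr),\qquad \omega=(Q-1)\coth t-b\tanh t .
\]
\emph{Harmonic} means $Du=0$.

Let $X_i$ be the horizontal gradient of the $i$-th coordinate on $\Sp$. Then $L=-\sum X_i^2$, and the $X_i$ and their commutators span the tangent space. We write $X^I$ for a product of $|I|$ of these fields, $d$ for the associated Carnot--Carath\'eodory distance, and $\sigma$ for the normalized surface measure. By \cite{NSW}, balls of radius $\eps\le1$ have measure $\simeq\eps^Q$. Also, a path on $[0,1]$ with horizontal speed at most $\eps$ and vertical speed at most $\eps^2$ has diameter $\lesssim\eps$.

\subsection{Expansion in spherical harmonics}
For $b\ge1$, the joint eigenspaces $E_{m,\ell}$ of $(L,V)$ are indexed by $m,\ell\ge0$. The space $E_{m,\ell}$ consists of the spherical harmonics of degree $m+2\ell$ whose restrictions to the fibres are spherical harmonics of degree $m$. The eigenvalues are (see \cite{BLP})
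\[
\lambda=m(a+4\ell)+2\ell(2\ell+n-2),\qquad \mu=m(m+b-1).
\]
Put $\beta=\ell-\frac{b-1}2$ and $\beta'=m+\ell$. For $b=0$, let $m$ be the degree, $\ell=0$, $\lambda=m(m+n-2)$, $\mu=0$, $\beta=\frac{m+1}2$ and $\beta'=\frac m2$. In all cases $\mu\le\lambda^2$, and $\lambda\ge2$ except on the constants. Let $\Pi_\ell$ be the projection onto $\bigoplus_mE_{m,\ell}$.

Every harmonic function can be written $u(t,\cdot)=\phi(t;L,V)f$. Here $f$ is a formal series of spherical harmonics, called the \emph{boundary value} of $u$, and $\phi$ is the bounded solution of
\begin{equation}\label{ode}
\phi''-\omega\phi'=(\lambda+\mu\tanh^2t)\phi,\qquad\phi(0+)=1
\end{equation}
(see Lemma \ref{radial}). Every distribution is the boundary value of its Poisson integral \cite{He}.

With $\rho=\tanh^2t$ and $Q'=Q/2$, the function $\phi$ is a multiple of $(1-\rho)^{m/2+\ell}\,{}_2F_1(\beta,\beta';\beta+\beta'+Q';1-\rho)$. For even $Q$, formula 15.3.11 of \cite{AS} gives, with $c=c(Q)\ne0$,
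\begin{equation}\label{hyp}
\phi=(1-\rho)^{\frac m2+\ell}\Bigl[\sum_{\nu<Q'}\frac{(\beta)_\nu(\beta')_\nu}{\nu!\,(1-Q')_\nu}\rho^\nu+c\,(\beta)_{Q'}(\beta')_{Q'}\,\rho^{Q'}\bigl(\log\rho+O(1)\bigr)\Bigr].
\end{equation}
When $(\beta)_{Q'}(\beta')_{Q'}=0$ the series terminates, and the formula is exact without its last term.

Let $\kappa(\lambda,\mu)$ be the coefficient of $t^Q\log t$ in $\phi$, and put
\[
\pp=\kappa(L,V).
\]
If $Q$ is odd then $\pp=0$. On the real ball of odd dimension, $\kappa$ is a non-zero multiple of $m(m+1)\cdots(m+n-2)$. Then $\pp$ is the conformally invariant operator of order $n-1$ (see \cite{GZ}), and its kernel is the constants. For $b\ge1$, $\ker\pp$ is spanned by the $E_{m,\ell}$ with $\ell\le\frac{b-1}2$.

\subsection{Hardy and Hardy--Sobolev spaces}
Let $\nabla^ku$ be the family of the $X^IN^iu$ with $|I|+i=k$. For $\alpha>0$ let $\mathcal A_\alpha(\xi)=\{(t,\eta):0<t\le1,\ d(\xi,\eta)<\alpha t\}$, and define
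\begin{gather*}
\mm[v](\xi)=\sup_{0<t\le1}|v(t,\xi)|,\qquad \mm_\alpha[v](\xi)=\sup_{\mathcal A_\alpha(\xi)}|v|,\\
S_\alpha[v](\xi)^2=\int_{\mathcal A_\alpha(\xi)}|\nabla v|^2t^{1-Q}\,dt\,d\sigma,\qquad g[v](\xi)^2=\int_0^1|\nabla v(t,\xi)|^2t\,dt .
\end{gather*}
Replacing $\nabla v$ by $Nv$ gives $S^N_\alpha[v]$ and $g^N[v]$. Let
\[
\hh^p_k=\{u\text{ harmonic}:\mm[\nabla^ku]\in L^p\},\qquad \hh^p_{k,N}=\{u\text{ harmonic}:\mm[N^ku]\in L^p\}.
\]
Integration in $t$ controls the derivatives of lower order. So for $b=0$ these are the spaces of \cite{GJ}.

Fix a real $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $T_j=\chi(4^{-j}L)$ for $j\ge0$, $T_{-1}=0$, and
\[
f_j=(T_j-T_{j-1})f,\qquad \Lambda_J=T_0+\dots+T_J .
\]
The block $f_0$ is the value of $u$ at the origin. The Triebel--Lizorkin space $F^s_{p,q}$ is defined by the quasi-norm $\|(2^{js}f_j)_j\|_{L^p(\ell^q)}$. For $q=2$ and $s=k$ it is the Hardy--Sobolev space of the sphere.

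We say that a distribution $h$ \emph{vanishes a.e.} if $T_Jh\to0$ almost everywhere; a point mass is an example. Let $\ff^k_{p,q}$ be the space of harmonic functions such that $f\in F^k_{p,q}$ and, if $k\ge Q$, $\pp f$ vanishes a.e. The second condition is void if $k<Q$ or if $Q$ is odd.

In the theorems, $0<p<\infty$, $k\ge0$ is an integer, $\alpha>0$ is arbitrary, and $u$ is any harmonic function, with boundary value $f$. No growth condition is assumed.

\begin{thm}\label{A}
Exclude the case where $Q$ is even, $k=Q$ and $p<1$. Then the following are equivalent:
\begin{enumerate}
\item $\mm[\nabla^ku]\in L^p$, that is, $u\in\hh^p_k$;
\item $u\in\ff^k_{p,2}$;
\item $\mm_\alpha[\nabla^ku]\in L^p$;
\item $S_\alpha[\nabla^ku]\in L^p$;
\item $S^N_\alpha[N^ku]\in L^p$;
\item $g[\nabla^ku]\in L^p$;
\item $g^N[N^ku]\in L^p$.
\end{enumerate}
When they hold, $|f_0|$ plus the $L^p$ norm of any of these functionals is comparable to $\|f\|_{F^k_{p,2}}$.
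\end{thm}

\noindent\emph{Remark.} The case $k=0$, applied to $L^{k/2}u$, shows that the tangential conditions of \cite[Theorem B]{GJ} may be added to the list when $k<Q$ or $Q$ is odd.

\begin{thm}\label{B}
Let $Q$ be even.
\begin{enumerate}
\item[(a)] Let $k=Q$ and $p<1$. Each of the conditions {\rm(1), (3)} is equivalent to
\begin{equation}\label{cm}
f\in F^Q_{p,2}\quad\text{and}\quad\sup_J|\Lambda_J\pp f|\in L^p .
\end{equation}
Each of the conditions {\rm(4)--(7)} is equivalent to
\begin{equation}\label{cs}
f\in F^Q_{p,2}\quad\text{and}\quad\Bigl(\sum_J|T_J\pp f|^2\Bigr)^{1/2}\in L^p .
\end{equation}
Condition \eqref{cm} implies \eqref{cs}.
\item[(b)] There is a harmonic $u$ with $S_\alpha[\nabla^Qu]\in L^p$ for all $p<1$ and $\mm[N^Qu]=\infty$ almost everywhere.
\item[(c)] If $k\ge Q$, $kp\ge Q$ and $u\in\hh^p_{k,N}$, then $\pp f=0$. On the real ball of odd dimension, for $k\ge n-1$, the space $\hh^p_k$ reduces to the constants if and only if $kp\ge n-1$.
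\end{enumerate}
\end{thm}

\noindent\emph{Remark.} For $b\ge1$ and $k>Q$ we do not decide whether the bound $kp\ge Q$ in (c) is the best possible. The characterizations do not depend on this.

\medskip
Put $\Pi=\Pi_0$ if $b=3$ and $\Pi=\Pi_0+\Pi_2$ if $b=7$. In both cases $Q/2-1$ is even.

\begin{thm}\label{C}
One may replace $\mm$ by $\mm_\alpha$ in the definition of $\hh^p_{k,N}$. We have $\hh^p_{k,N}=\hh^p_k$ except in the following cases, in each of which $\hh^p_{k,N}$ is strictly larger.
\begin{enumerate}
\item[(a)] $k$ is odd, and either $k\le n-2$ or $b\ge1$. Then $\hh^p_{k,N}=\ff^k_{p,\infty}$.
\item[(b)] $b\in\{3,7\}$ and $k=Q/2-1$. Then $u\in\hh^p_{k,N}$ if and only if $f\in F^k_{p,\infty}$ and $f-\Pi f\in F^k_{p,2}$.
\item[(c)] $b\ge1$, $k=Q$ and $p<1$. The boundary values are then described by \eqref{critN} below.
\end{enumerate}
\end{thm}

\section{Preliminary lemmas}

\subsection{Mean value inequalities}

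\begin{lemma}\label{mean}
Let $k\ge0$ and $r,\alpha>0$. For $u$ harmonic and $0<t\le\frac12$,
\[
|N^ku(t,\xi)|^r\lesssim t^{-Q-1}\int_{t/2}^{2t}\int_{B(\xi,\alpha t)}|N^ku|^r\,d\sigma\,dt' .
\]
\end{lemma}

\begin{proof}
Consider the algebra generated by $(\cosh t)^{\pm1}$ in degree $0$, by $\theta=\sinh t\,\partial_t$ in degree $1$, and by $\mathcal L=\sinh^2t\,L$ and $\mathcal V=\sinh^2t\tanh^2t\,V$ in degree $2$. Let $\mathfrak A_i$ be the span of the products of degree at most $i$. We have
\[
[\theta,\cosh t]=\cosh^2t-1,\quad[\theta,\mathcal L]=2\cosh t\,\mathcal L,\quad[\theta,\mathcal V]=2(\cosh t+1/\cosh t)\mathcal V .
\]
Hence $[\mathfrak A_i,\mathfrak A_j]\subset\mathfrak A_{i+j-1}$. The associated graded algebra is commutative and finitely generated, so the Rees ring $\bigoplus\mathfrak A_iz^i$ is left Noetherian.

Now $D\in\mathfrak A_2$ and $Y_0=\sinh^kt\,\partial_t^k\in\mathfrak A_k$. Define $Y_{i+1}=[D,Y_i]$. Then $Y_i\in\mathfrak A_{k+i}$, and $Y_iu=D^iY_0u$ because $Du=0$. The left ideal generated by the $Y_iz^{k+i}$ is finitely generated. So $Y_\nu=\sum_{i<\nu}C_iY_i$ for some $\nu\ge1$ and some $C_i\in\mathfrak A_{\nu-i}$. Therefore
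\[
\Bigl(D^\nu-\sum_{i<\nu}C_iD^i\Bigr)Y_0u=0 .
\]
This equation is elliptic, since $C_iD^i$ has order at most $\nu+i<2\nu$.

Its coefficients have bounded covariant derivatives of all orders on $\{t\le1\}$. Indeed $\cosh t=\coth\varrho$, $\theta=-\operatorname{grad}\varrho$, $\mathcal L=-\operatorname{div}\pi_H\operatorname{grad}$ and $\mathcal V=-\operatorname{div}\pi_V\operatorname{grad}$. The horizontal and vertical projections $\pi_H,\pi_V$ are polynomials in $\operatorname{grad}\varrho$ and the parallel curvature tensor, and $\operatorname{Hess}\varrho=\coth\varrho\,\pi_H+2\coth(2\varrho)\,\pi_V$.

A solution $v$ of an elliptic equation in a ball satisfies $|v(\text{centre})|^r\le C\int|v|^r$. Here $C$ depends only on $r$, the ball, the order, the ellipticity constant and finitely many derivatives of the coefficients \cite[Theorem 6]{GJ}. Apply this to $Y_0u$, in normal coordinates, on a geodesic ball of small fixed radius about $(t,\xi)$. That ball lies in $(t/2,2t)\times B(\xi,\alpha t)$, where the volume element is $\simeq t^{-Q-1}dt'd\sigma$.
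\end{proof}

\subsection{Functions of $L$ and $V$}
Write $\psi^{[j]}=\psi(4^{-j}L,16^{-j}V)$ and $d_j=1+2^jd$.

\begin{lemma}\label{kernel}
Let $\psi$ range over a bounded subset of $C_c^\infty(\mathbb R^2)$. For all $I,I',A'$, the kernel $K$ of $\psi^{[j]}$ satisfies, uniformly in $j\ge0$,
\[
|X^I_\xi X^{I'}_\eta K(\xi,\eta)|\lesssim2^{j(Q+|I|+|I'|)}d_j(\xi,\eta)^{-A'} .
\]
\end{lemma}

\begin{proof}
Let $\delta=2^{-j}$. The kernel of $e^{-\delta^2L}$ satisfies these bounds \cite{JS}. Write $\psi^{[j]}=e^{-\delta^2L}\tilde\psi^{[j]}e^{-\delta^2L}$ with $\tilde\psi=e^{2x}\psi$. It suffices to show that $\tilde\psi^{[j]}$, restricted between sets at distance $\ge R\delta$, has $L^2$ operator norm decreasing rapidly in $R\ge0$.

By Fourier inversion for $\tilde\psi(x^2,y^2)$, this operator is the integral of $\cos(s\delta\sqrt L)\cos(s'\delta^2\sqrt V)$ against a Schwartz function of $(s,s')$. By finite propagation speed, for $L$ \cite{Me} and on each fibre, the integrand enlarges supports by at most $C\delta(|s|+|s'|^{1/2})$. The claim follows.
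\end{proof}

Given $p$, fix $r=\frac12\min(p,1)$ and $A=(Q+1)/r$, and put
\[
v^{*j}(\xi)=\sup_\eta|v(\eta)|\,d_j(\xi,\eta)^{-A}.
\]
Say that $v$ has \emph{type} $j$ if its spectrum lies in $\{\lambda\le2\cdot4^j\}$. For the functions $f_j$, $T_jf$, $\Lambda_jf$ of type $j$ we abbreviate $*j$ to $*$. If $v$ has type $j$, Lemma \ref{kernel} gives
\begin{equation}\label{bern}
(X^I\psi^{[j]}v)^{*j}\lesssim2^{j|I|}v^{*j}
\end{equation}
for $\psi$ bounded in $C^\infty([0,3]\times[0,5])$. If $v=f_j$ with $j\ge1$, it is enough that $\psi$ be bounded in $C^\infty(\Omega)$, where
\[
\Omega=[\tfrac18,3]\times[0,5].
\]

Let $M$ be the Hardy--Littlewood operator of $(\Sp,d)$. For $v$ of type $j$, the identity $v=T_{j+1}v$ gives
\[
v^{*j}\lesssim\int2^{jQ}d_j^{-A}|v|\,d\sigma\lesssim(v^{*j})^{1-r}M(|v|^r).
\]
So the vector-valued maximal inequality \cite{GLY} yields, for $v_j$ of type $j$ and $1\le q\le\infty$,
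\begin{equation}\label{peetre}
\|(v_j^{*j})\|_{L^p(\ell^q)}\lesssim\|(v_j)\|_{L^p(\ell^q)} .
\end{equation}
In particular $\|v_j\|_\infty\lesssim2^{jQ/p}\|v_j\|_p$. Thus elements of $F^s_{p,q}$ are distributions, and
\begin{equation}\label{nik}
\|v_j\|_1\lesssim2^{jQ(1/p-1)}\|v_j\|_p\qquad(p\le1).
\end{equation}

Call a real function $P(\lambda,\mu)$ a \emph{symbol of order} $k$ if the functions $2^{-jk}P(4^jx,16^jy)$, $j\ge1$, are bounded in $C^\infty(\Omega)$. By \eqref{bern} and \eqref{peetre}, $P=P(L,V)$ maps $F^s_{p,q}$ to $F^{s-k}_{p,q}$.

Call $P$ \emph{elliptic} on a set of joint eigenspaces if $|P|\ge c\lambda^{k/2}$ on all but finitely many of them. If $f$ has its spectrum in such a set and $Pf\in F^{s-k}_{p,q}$, then $f\in F^s_{p,q}$. To see this, apply the symbol $\lambda^{-k/2}\Theta(\lambda^{-k/2}P)$, where $\Theta$ is smooth and $\Theta(z)=1/z$ for $|z|\ge c$.

\subsection{The radial functions}
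For $\lambda=\mu=0$ the bounded solutions of the equation in \eqref{ode} are the constants, and we put $U=1$, $\kappa=0$ below.

\begin{lemma}\label{radial}
For $\lambda>0$ and $\mu\ge0$, problem \eqref{ode} has a unique bounded solution $\phi$. Every solution of the equation that is bounded at infinity is a multiple of $\phi$. For $t\le1$,
\[
\phi=U(t)+\kappa\,t^QB(t)\log(t\sqrt\lambda),\qquad B(t)=\sum_{\nu\ge0}B_\nu t^\nu,\quad B_0=1,
\]
with $U$ and $B$ analytic. If $\lambda,\mu$ are given weights $2,4$, then $\kappa$ and $B_\nu$ are polynomials of weight at most $Q$ and $\nu$. If $Q$ is even, $U$ is even. If $Q$ is odd, $\kappa=0$ and $U$ has no odd term of degree less than $Q$.

Substitute $(t,\lambda,\mu)=(\delta\tau,\delta^{-2}x,\delta^{-4}y)$ with $\delta=2^{-j}$. Uniformly in $j\ge1$:
\begin{enumerate}
\item[(a)] each derivative of $\phi$ in $(\tau,x,y)$ is $O(e^{-c\tau})$ on $[\frac14,\infty)\times\Omega$;
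\item[(b)] $U$, $B$ and $\delta^Q\kappa$ are bounded in $C^\infty([0,1]\times\Omega)$;
\item[(c)] $\int_{1/4}^{1/2}|\partial_\tau^k\phi|^2d\tau\ge c_k>0$ on $\Omega$, for each $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal D=-\partial_t^2+\omega\partial_t+\lambda+\mu\tanh^2t$. Since $\omega\ge0$, we have $\mathcal D\sqrt t\ge c_\lambda>0$. Adding $\eps\sqrt t$ gives the maximum principle: a bounded $v$ with $\mathcal Dv\ge0$ and $v(0+)\ge0$ is non-negative.

For $F$ bounded and continuous, solve $\mathcal Dv=F$ on $[\eps,1/\eps]$ with zero boundary data. Let $\eps\to0$, using the barriers $1/\lambda$ and $\sqrt t/c_\lambda$. This gives the unique bounded solution $v=GF$ with $v(0+)=0$. The operator $G$ is positive and has norm at most $1/\lambda$. We take $\phi=1-G(\lambda+\mu\tanh^2t)$. A Neumann series shows that $\phi$ is smooth in $(\lambda,\mu)$ and that $\phi_{i,\nu}=\partial_\lambda^i\partial_\mu^\nu\phi$ satisfies
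\[
\phi_{i,\nu}=-G\bigl(i\phi_{i-1,\nu}+\nu\tanh^2t\;\phi_{i,\nu-1}\bigr)\qquad(i+\nu\ge1).
\]

Let $\lambda\ge\frac12$, $0<c<\frac1{6Q}$ and $w_c=1/\cosh(c\sqrt\lambda\,t)$. We have $w_c''\le c^2\lambda w_c$ and $\coth t\,\tanh(c\sqrt\lambda\,t)\le\max(1,c\sqrt\lambda)$. Hence $\mathcal Dw_c\ge\lambda w_c/2$, so that $0\le\phi\le w_c$ and $Gw_c\le2w_c/\lambda$. Also $t^2w_c\lesssim w_{c'}/\lambda$ for $c'<c$. By induction $|\phi_{i,\nu}|\lesssim\lambda^{-i-2\nu}w_c$ for all such $c$. This is (a) for the derivatives in $(x,y)$. The rescaled equation is
\begin{equation}\label{resc}
\partial_\tau^2\phi-\delta\omega(\delta\tau)\,\partial_\tau\phi=\bigl(x+y\,\delta^{-2}\tanh^2(\delta\tau)\bigr)\phi .
\end{equation}
For $\tau\ge\frac14$ its coefficients and their derivatives are $O(\tau^2)$, and $\delta\omega(\delta\tau)$ is bounded. Interpolation on unit intervals, followed by differentiation of \eqref{resc}, gives the rest of (a).

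Equation \eqref{resc} is invariant under $\tau\mapsto-\tau$ and depends analytically on $(\delta,x,y)\in[0,\frac12]\times\Omega$. Its only singular point in $|\tau|<3$ is $0$, which is regular with exponents $0$ and $Q$. Frobenius' method gives solutions $\tau^QB$ and $U_0+\delta^Q\kappa\,\tau^QB\log\tau$. Here $U_0$ and $B$ are even, equal to $1$ at $0$, and analytic in all the variables. The recursion for the coefficients gives the assertions on $\kappa$ and $B_\nu$.

The solution $\tau^QB$ has no positive local maximum, so it increases. By compactness its value at $\tau=1$ is bounded below. Likewise $t^QB$ continues to a solution on $(0,\infty)$, which is unbounded by the maximum principle; this proves the second assertion of the lemma. Finally,
\[
\phi=U_0+\delta^Q\kappa\,\tau^QB\log\tau+C\,\tau^QB,\qquad C=\frac{\phi-U_0}{B}\Big|_{\tau=1},
\]
and $C$ is bounded in $C^\infty(\Omega)$ by (a). As $t\sqrt\lambda=\tau\sqrt x$, this proves (b) and the parity statements.

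If (c) failed, a subsequence would converge to a solution of \eqref{resc}, with some $\delta\in[0,\frac12]$, that is a polynomial on $[\frac14,\frac12]$ and hence everywhere. This is impossible, since it tends to $1$ at $0$ by (b) and to $0$ at infinity by (a).
\end{proof}

Put $P_k=\partial_t^kU(0)$. It is a symbol of order $k$, and $P_0=1$.

\begin{lemma}\label{ell}
\begin{enumerate}
\item[(a)] Each $\Pi_\ell$, and the projection onto $\ker\pp$, is bounded on $F^s_{p,q}$. Off its kernel, $\pp$ is elliptic of order $Q$.
\item[(b)] $P_k=0$ if $k$ is odd and either $k<Q$ or $Q$ is even.
\item[(c)] For the other $k$, the symbol $P_k$ is elliptic on the whole spectrum if $k<Q$, and on $\ker\pp$ if $k\ge Q$, with one exception. If $b\ge3$ and $k=Q/2-1$, it is elliptic on the range of $I-\Pi$, and $P_k\Pi$ maps $F^s_{p,q}$ to $F^{s-k+2}_{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear for $b=0$. For $b\ge1$ we have $\mu/\lambda^2\le b(a+4\ell)^{-2}$, and $\mu/\lambda^2\to(a+4\ell)^{-2}$ as $m\to\infty$. So, up to finitely many eigenspaces, $\Pi_\ell=\Theta(V/L^2)$ with $\Theta$ a narrow bump at $(a+4\ell)^{-2}$. Off the kernel, $\lambda\simeq\beta\beta'$ and $|\kappa|\simeq(\beta\beta')^{Q/2}$.

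(b) is contained in Lemma \ref{radial}.

(c) Any sequence of distinct eigenspaces has a subsequence along which either $\mu/\lambda^2\to0$, or $b\ge1$, $\ell$ is fixed and $m\to\infty$. For even $Q$, only the second case occurs inside $\ker\pp$.

In the first case, by Lemma \ref{radial}, a further subsequence of the functions $\phi(\tau/\sqrt\lambda)$ converges to the decaying solution $\Phi$ of $\Phi''-(Q-1)\Phi'/\tau=\Phi$, $\Phi(0)=1$. If $k<Q$ or $Q$ is odd, then $\lambda^{-k/2}P_k\to k!\,c_k$, where $c_k$ is the $k$-th Taylor coefficient of $\Phi$. We have $k(k-Q)c_k=c_{k-2}$, so $c_k\ne0$ for even $k$. For odd $Q$, the function $\Phi=c\,\tau^{Q/2}K_{Q/2}(\tau)$ is $e^{-\tau}$ times a polynomial, so it is not even. Thus $c_Q\ne0$, and $c_k\ne0$ for all odd $k\ge Q$.

In the second case $k=2i$, and $m$ is an affine function of $\lambda$. By \eqref{hyp}, $P_k$ is a polynomial in $m$ of degree at most $i$. Its coefficient of $m^i$ is $k!$ times the coefficient of $z^i$ in $e^{-z/2}\sum_{\nu<Q'}\frac{(\beta)_\nu}{\nu!(1-Q')_\nu}z^\nu$. This is a non-zero multiple of
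\[
\sum_{\nu<Q'}\binom i\nu\frac{2^\nu(\beta)_\nu}{(Q'-1)\cdots(Q'-\nu)} .
\]
The sum is positive if $\beta\ge0$, and equals $1-k/(Q'-1)$ if $\beta=-1$. The values $\beta=-2,-3$ occur only for $b=7$, where $Q'=11$. They give respectively
\[
\frac{2i^2-20i+45}{45}\qquad\text{and}\qquad\frac{(5-i)(i^2-10i+18)}{90}.
\]
So the sum vanishes exactly when $k=Q'-1$ and $\beta\in\{-1,-3\}$. These values of $\beta$ correspond to the $\Pi_\ell$ occurring in $\Pi$. On their ranges, $P_k$ is then a polynomial in $L$ of degree less than $k/2$.
\end{proof}

\subsection{Comparison of $u$ with the blocks of its boundary value}

\begin{lemma}\label{lower}
For every harmonic $u$ and $k\ge0$, put $\tilde g=(\int_0^{1/2}|N^{k+1}u|^2t\,dt)^{1/2}$. Then $\tilde g\lesssim\min(g^N[N^ku],S^N_\alpha[N^ku])$, and
\[
\|f\|_{F^k_{p,\infty}}\lesssim|f_0|+\|\mm[N^ku]\|_p,\qquad\|f\|_{F^k_{p,2}}\lesssim|f_0|+\|\tilde g\|_p .
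\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{mean} with exponent $2$. Let $j\ge1$, $\delta=2^{-j}$, $i\in\{k,k+1\}$ and
\[
\psi_\tau=\bigl(\chi(x)-\chi(4x)\bigr)\,\partial_\tau^i\phi\Big/\int_{1/4}^{1/2}|\partial_\tau^i\phi|^2d\tau .
\]
On each eigenspace one checks that $f_j=\delta^i\int_{1/4}^{1/2}\psi_\tau^{[j]}(\partial_t^iu)(\delta\tau,\cdot)\,d\tau$. By Lemma \ref{radial}(a),(c), Lemma \ref{kernel} applies to $\psi_\tau$. Together with Lemma \ref{mean} and $Ar>Q$, it gives
\[
|f_j|^r\lesssim\delta^{ir}\sup_{1/4\le\tau\le1/2}\bigl(N^iu(\delta\tau,\cdot)^{*j}\bigr)^r\lesssim\delta^{ir}M\Bigl(\int_{1/8}^1|N^iu(\delta\tau,\cdot)|^rd\tau\Bigr).
\]
For $i=k$, apply the maximal theorem. For $i=k+1$, apply the vector-valued one and H\"older's inequality in $\tau$.
\end{proof}

From now on $h=\pp f$, so that $h_0=0$. The variables $t\in(0,1]$ and $J\ge0$ are always related by $2^{-J-1}<t\le2^{-J}$. For given $k$, put
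\[
\rr_J=\sum_j2^{-|j-J|/2}2^{jk}f_j^*,\qquad Z_J=\begin{cases}2^{J(k-Q)}(T_Jh)^*&\text{if }k\ge Q,\\0&\text{if }k<Q.\end{cases}
\]
By \eqref{peetre}, $\|(\rr_J)\|_{L^p(\ell^q)}\lesssim\|f\|_{F^k_{p,q}}$. We write $O_J(H)$ for a function $v$ with $v^{*J}\lesssim H$.

\begin{lemma}\label{exp}
Let $f$ be a distribution. If $|I|+i=k$, then
\begin{equation}\label{e1}
X^I\partial_t^iu=X^IT_JP_if+X^I\!\!\sum_{0\le\nu\le i-Q}\!\!\partial_t^i\bigl[t^{Q+\nu}\log(t\sqrt L)\bigr]B_\nu T_Jh+O_J(\rr_J).
\end{equation}
If $|I|+i=k+e$ with $e\ge1$, then, with constants $c_{i,\nu}\ne0$,
\begin{equation}\label{e2}
t^eX^I\partial_t^iu=t^eX^I\!\!\sum_{0\le\nu<i-Q}\!\!c_{i,\nu}t^{Q+\nu-i}B_\nu T_Jh+O_J(\rr_J)=O_J(\rr_J+Z_J).
\end{equation}
\end{lemma}

\begin{proof}
For $Q+\nu<i$, define $c_{i,\nu}$ by $\partial_t^i(t^{Q+\nu}\log t)=c_{i,\nu}t^{Q+\nu-i}$. Write $u=\sum_j\phi(t;L,V)f_j$ and $\tau=2^jt$. The term $j=0$ produces no error.

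For $j>J$, use Lemma \ref{radial}(a), \eqref{bern} and $v^{*J}\le2^{(j-J)A}v^{*j}$. The $j$-th term is $O_J(2^{(j-J)A}\exp(-c2^{j-J})2^{jk}f_j^*)$.

For $1\le j\le J$ we have $\tau\le1$, and we apply Taylor's formula to $U$ and $B$, using Lemma \ref{radial}(b). In $C^\infty(\Omega)$, the multiplier $\partial_t^i\phi$ differs from the one displayed in \eqref{e1} by $O(2^{ji}\tau(1+|\log\tau|))$. It differs from the one displayed in \eqref{e2} by $O(2^{ji}(1+|\log\tau|))$. By \eqref{bern}, the $j$-th error is $O_J(\tau^{1/2}2^{jk}f_j^*)$ in both cases. The last equality in \eqref{e2} is \eqref{bern} again.
\end{proof}

\section{Maximal and square functions in Hardy spaces}

We shall twice use the following remark from \cite{FS}. Let $F,G\ge0$ and $p<q$, and suppose that
\begin{equation}\label{dist}
\int_{\{G\le\gamma\}}F^q\lesssim\int\min(G,\gamma)^q\qquad\text{for all }\gamma>0 .
\end{equation}
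Then $\sigma(F>\gamma)\lesssim\gamma^{-q}\int\min(G,\gamma)^q$, and integration gives $\|F\|_p\lesssim\|G\|_p$.

\begin{lemma}\label{sums}
Let $0<p<\infty$, $A'\ge0$, and let $X$ be one of the $X_i$. Suppose that smooth functions $w_j$ satisfy
\[
|X^Iw_j(\eta)|\le2^{j|I|}d_j(\xi,\eta)^{A'}H_j(\xi)\qquad(|I|\le2,\ \xi,\eta\in\Sp).
\]
Then $F=\sup_J|\sum_{j\le J}2^{-j}Xw_j|$ and $G=(\sum H_j^2)^{1/2}$ satisfy $\|F\|_p\lesssim\|G\|_p$.
\end{lemma}

\begin{proof}
We may assume that the family is finite. Taking the $H_j$ minimal, we may assume that they are continuous. Put $a_j=2^{-j}Xw_j$.

Let $p>1$. Here we use the hypothesis only for $\xi=\eta$. The blocks of $a_j$ satisfy
\[
|(a_j)_\nu|\lesssim2^{-|j-\nu|}MH_j .
\]
For $\nu\le j$, this follows by moving $X$ onto the kernel. For $\nu>j$, write $(a_j)_\nu=-\sum_iL^{-1}(T_\nu-T_{\nu-1})X_i(X_ia_j)$ and move one $X_i$ onto the kernel. By Lemma \ref{kernel} and Calder\'on--Zygmund theory, $F^0_{p,2}=L^p$. Hence $\|\sum a_j\|_p\lesssim\|G\|_p$. The same estimate gives $|\sum_{j\le J}a_j-T_J\sum_ja_j|\lesssim MG$. So $F\lesssim M(\sum a_j)+MG$, and the lemma holds.

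Let $p\le1$, and suppose that $E=\{G\le\gamma\}$ is not empty. Take smooth $\theta_j$, equal to $1$ near $E$, supported within distance $2C2^{-j}$ of $E$, with $|X^I\theta_j|\lesssim2^{j|I|}$. To construct them, apply $e^{-4^{-j}L}$ to the indicator of the $C2^{-j}$-neighbourhood of $E$, with $C$ large, and compose with a smooth step function.

Let $H_j'=\max_{|I|\le2}2^{-j|I|}|X^I(\theta_jw_j)|$. Then $H_j'(\eta)\lesssim H_j(\eta)$. Also $H'_j(\eta)\lesssim H_j(\xi)$, where $\xi$ is a point of $E$ nearest to $\eta$. So $(\sum H_j'^2)^{1/2}\lesssim\min(G,\gamma)$. The case $p=2$, applied to the $\theta_jw_j$, gives \eqref{dist} with $q=2$.
\end{proof}

Let $(\psi_j)$ be bounded in $C^\infty(\Omega)$. Write $f_j=-\sum X_i^2L^{-1}f_j$ and apply Lemma \ref{sums} with $H_j=C2^{j|I|}f_j^*$. This gives
\begin{equation}\label{up}
\Bigl\|\sup_J\Bigl|\sum_{j=1}^JX^I\psi_j^{[j]}f_j\Bigr|\Bigr\|_p\lesssim\|f\|_{F^{|I|}_{p,2}} .
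\end{equation}

\begin{prop}\label{hardy}
For every distribution $f$ we have $\|f\|_{F^0_{p,2}}\simeq\|\sup_J|T_Jf|\|_p$. For $k\ge1$,
\[
\|f\|_{F^k_{p,2}}\simeq\|f\|_{F^k_{p,\infty}}+\sum_{|I|=k}\bigl\|\sup_J|X^IT_Jf|\bigr\|_p .
\]
\end{prop}

\begin{proof}
The right sides are controlled by \eqref{up}. We prove the converse, first for $k=0$.

Let $H=\sup_J(T_Jf)^*$. By \eqref{peetre}, $\|H\|_p\simeq\|\sup_J|T_Jf|\|_p$. Since $|T_JT_Rf|\lesssim H$, we may assume that $f$ is real with finite spectrum. We have $\rr_J\lesssim H$. By Lemma \ref{exp}, $u$ and $t\partial_tu$ are $O_J(H)$, and $t^{|I|}X^Iu=O_J(\rr_J)$ for $|I|\ge1$.

Since $u$ is harmonic,
\[
2(\partial_tu)^2\le(\partial_t^2-\omega\partial_t)u^2-(L+\tanh^2t\,V)u^2 .
\]
Multiply by $t$ and integrate over $[2^{-J-1},1]$. As $t\omega$ is smooth, integration by parts shows that the first term contributes $O(H^2)$.

The operator $V$ is a combination, with smooth coefficients, of the $X^I$ with $1\le|I|\le4$. So $V=Y_0+\sum X_iY_i$, where the $Y_i$ are such combinations with $1\le|I|\le3$. The term $Y_0$ contributes $O(H^2)$. What remains is $\sum_i\sum_{j\le J}2^{-j}X_iw_{i,j}$, with
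\[
w_{i,j}=2^j\int_{2^{-j-1}}^{2^{-j}}(X_i-\tanh^2t\,Y_i)(u^2)\,t\,dt .
\]
In each term of the Leibniz expansion at least one factor $u$ is differentiated. So Lemma \ref{sums} applies with $H_j=CH\rr_j$, $A'=2A$ and exponent $p/2$. With Lemma \ref{lower} and H\"older's inequality we get
\[
\|f\|_{F^0_{p,2}}^2\lesssim|f_0|^2+\|g^N[u]\|_p^2\lesssim\|H\|_p^2+\|H\|_p\|f\|_{F^0_{p,2}} .
\]
The left side is finite, so the case $k=0$ follows.

For even $k$, apply this to $L^{k/2}f$. For odd $k$ we need the estimate, valid for every distribution $\varphi$,
\begin{equation}\label{ao}
|(X_i\varphi_j)_\nu|\lesssim4^{-|j-\nu|}2^j\varphi_j^* .
\end{equation}
If $\nu>j$, write $(X_i\varphi_j)_\nu=L^{-1}(LX_i\varphi_j)_\nu$ and use \eqref{bern}. If $\nu\le j$ and $j\ge1$, write $\varphi_j=L^eL^{-e}\varphi_j$ with an integer $e>A+1$, and move $X_iL^e$ onto the kernel of $T_\nu-T_{\nu-1}$.

By \eqref{ao}, $X_i$ maps $F^0_{p,2}$ to $F^{-1}_{p,2}$, and $|T_JX_i\varphi-X_iT_J\varphi|\lesssim\sup_j2^j\varphi_j^*$. Take $\varphi=L^{(k-1)/2}f$. The case $k=0$ bounds each $X_i\varphi$ in $F^0_{p,2}$. Hence it bounds $L\varphi$ in $F^{-1}_{p,2}$, and so $f$ in $F^k_{p,2}$.
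\end{proof}

\section{Characterization of Hardy--Sobolev spaces}

In this section we prove the three theorems, except for the assertions that require examples.

\subsection{Orders above $Q$}
The next lemma shows that vanishing a.e. improves a bound on $\sup Z_J$ to a bound on $\sum Z_J$. This is what controls the logarithmic term in \eqref{e1}.

\begin{lemma}\label{van}
Let $k>Q$ and $f\in F^k_{p,\infty}$.
\begin{enumerate}
\item[(a)] If $\mm[N^ku]$, or the function $\tilde g$ of Lemma \ref{lower}, is finite a.e., then $h$ vanishes a.e.
\item[(b)] If $h$ vanishes a.e., then $\|\sum_JZ_J\|_p\lesssim\|f\|_{F^k_{p,\infty}}$. If moreover $kp\ge Q$, then $h=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $i>Q$. By Lemma \ref{radial}, $t^{i-Q}\partial_t^i\phi(t;L,V)f_j$ is $O(2^{jQ}f_j^*)$, and it tends to $c_{i,0}h_j$ as $t\to0$. Since $\sum2^{jQ}f_j^*<\infty$ a.e., we get
\[
t^{i-Q}\partial_t^iu\to c_{i,0}\lim_JT_Jh\quad\text{a.e.}
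\]
Take $i=k$ or $i=k+1$.

(b) Let $s=k-Q$ and $z_J=2^{Js}|T_Jh|$. Almost everywhere $T_Jh=-\sum_{j>J}h_j$, so $z_J\lesssim\sup_j2^{js}|h_j|$. By \eqref{peetre}, $H=\sup Z_J$ satisfies $\|H\|_p\lesssim\|f\|_{F^k_{p,\infty}}$. If $p\ge1$, then $T_Jh\to0$ in $L^1$, and $h=0$.

Let $p<1$. Suppose that the closed set $E=\{H\le\gamma\}$ is not empty, and put $d_E=d(\cdot,E)$ and $w_J=(1+2^Jd_E)^{-A-1}$. We have $z_J\le\gamma(1+2^Jd_E)^A$. Hence
\[
I_J:=\int z_Jw_J\le\int\min(H,\gamma).
\]
The identity $T_J=T_JT_{J+\nu}$ and Lemma \ref{kernel} give $I_J\le C2^{-\nu s}\int z_{J+\nu}w_J$, with $C$ independent of $\nu\ge1$. Fix $\nu$ with $C2^{-\nu s}\le\frac12$. Then
\[
I_J\le\tfrac12I_{J+\nu}+\tfrac12\int z_{J+\nu}(w_J-w_{J+\nu}).
\]
The last integrand vanishes on $E$, and off $E$ it is $\lesssim\gamma\min(2^Jd_E,(2^Jd_E)^{-1})$. So its sum over $J$ is $\lesssim\min(H,\gamma)$. Sum over $J\le R$, absorb the first term on the right, and let $R\to\infty$. We obtain
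\[
\int_E\sum_Jz_J\le\sum_JI_J\lesssim\int\min(H,\gamma).
\]
This is \eqref{dist} with $q=1$, and \eqref{peetre} gives the bound for $\sum Z_J$.

In particular $\|z_J\|_p\to0$. If $kp\ge Q$, then \eqref{nik} gives $\|T_Jh\|_1\lesssim2^{J(Q/p-k)}\|z_J\|_p\to0$, so $h=0$.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}(a)}
We begin with three observations, valid for all $k$.

First, each of (1) and (3)--(7) implies $f\in F^k_{p,2}$, with the corresponding bound. For (4)--(7) this is Lemma \ref{lower}. For (1) and (3), that lemma gives $f\in F^k_{p,\infty}$. Then \eqref{e1} with $i=0$ reads $X^Iu=X^IT_Jf+O_J(\rr_J)$, and Proposition \ref{hardy} applies.

Second, \eqref{e2} gives $t\nabla^{k+1}u=O_J(\rr_J+Z_J)$. Therefore
\begin{gather}
S_\alpha[\nabla^ku]+g[\nabla^ku]\lesssim\|(\rr_J+Z_J)\|_{\ell^2},\label{sq}\\
\mm_\alpha[v]\le\mm[v]+C\sup_J(\rr_J+Z_J)\quad\text{for each member $v$ of }\nabla^ku.\label{nt}
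\end{gather}
For \eqref{nt}, integrate along a horizontal path from $\xi$ to $\eta$.

Third, $\Lambda_Jh=\sum_{j\le J}(J-j+1)h_j$. Hence, with $c_i=1+\dots+1/i$,
\begin{multline}\label{log}
\frac1{i!}\partial_t^i\bigl[t^i\log(t\sqrt L)\bigr]T_Jh\\
=\bigl(c_i+\log(2^Jt)\bigr)T_Jh-(\log2)\Lambda_Jh+\sum_{j=1}^J\log(2^{1-j}\sqrt L)h_j .
\end{multline}
By \eqref{bern}, the whole middle term of \eqref{e1} is therefore $O(\sum_jZ_j)$. So
\begin{equation}\label{main}
|X^I\partial_t^iu-X^IT_JP_if|\lesssim\sup_j\rr_j+\sum_jZ_j\qquad(|I|+i=k).
\end{equation}

\emph{The case where $k\ne Q$ or $Q$ is odd.} By the first observation and Lemma \ref{van}(a), each of the other conditions implies (2). Conversely, (2) gives $\|\sum Z_J\|_p\lesssim\|f\|_{F^k_{p,2}}$, either trivially or by Lemma \ref{van}(b). Then \eqref{sq} gives (4)--(7). Since $P_if\in F^{|I|}_{p,2}$, \eqref{main} and Proposition \ref{hardy} give (1), and \eqref{nt} gives (3).

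\emph{The case where $k=Q$ is even.} Let $p$ be arbitrary for now. By the first observation we may assume $f\in F^Q_{p,2}$. Then $h\in F^0_{p,2}$, and so $\sup Z_J\in L^p$. The middle term of \eqref{e1} occurs only for $\partial_t^Qu$. Put $c_*=Q!\log2$. By \eqref{e1}, \eqref{log} and \eqref{up},
\begin{equation}\label{crit}
\sup_t\bigl|\partial_t^Qu+c_*\Lambda_Jh\bigr|\in L^p .
\end{equation}
So (1) is equivalent to \eqref{cm}, and by \eqref{nt} to (3). By \eqref{e2},
\[
t\,\partial_t^{Q+1}u=Q!\,T_Jh+O_J(\rr_J).
\]
With \eqref{sq} and Lemma \ref{lower}, this shows that each of (4)--(7) is equivalent to \eqref{cs}.

Assume \eqref{cm}. We may take $h$ real. Put $H=\sup(\Lambda_Jh)^*\in L^p$ and $G_J^2=\sum_{j\le J}((T_jh)^*)^2$. Summation by parts gives
\[
\sum_{j\le J}(T_jh)^2=T_Jh\cdot\Lambda_Jh-\sum_{j=1}^Jh_j\cdot\Lambda_{j-1}h .
\]
Moreover
\[
-h_j\cdot\Lambda_{j-1}h=\sum_iX_i\bigl(\Lambda_{j-1}h\cdot X_iL^{-1}h_j\bigr)-\sum_iX_i\Lambda_{j-1}h\cdot X_iL^{-1}h_j .
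\]
To the first sum apply Lemma \ref{sums}, with $H_j=CHh_j^*$ and exponent $p/2$. The second sum is $\lesssim h_j^*\sum_{\nu<j}2^{\nu-j}(T_\nu h)^*$. Thus
\[
\|G_J\|_p^2\lesssim\|H\|_p^2+\bigl(\|H\|_p+\|G_J\|_p\bigr)\|h\|_{F^0_{p,2}} .
\]
So $\|G_J\|_p$ is bounded in $J$, which is \eqref{cs}. This proves Theorem \ref{B}(a).

Clearly \eqref{cs} implies (2). If $p\ge1$, condition (2) and dominated convergence give $T_Jh\to0$ in $L^1$. Then $h=0$, so \eqref{cm} holds, and the norm estimates follow as in the first case. This completes the proof of Theorem \ref{A}.\qed

\subsection{Normal derivatives}
We now prove the equalities and descriptions in Theorem \ref{C}, and the first assertion of Theorem \ref{B}(c). By Lemma \ref{lower}, $u\in\hh^p_{k,N}$ always implies $f\in F^k_{p,\infty}$.

\emph{The case where $k\ne Q$ or $Q$ is odd.} Lemma \ref{van}, \eqref{main} and Proposition \ref{hardy} give
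\[
u\in\hh^p_{k,N}\iff u\in\ff^k_{p,\infty}\ \text{ and }\ P_kf\in F^0_{p,2}.
\]
In case (a) of the theorem, $P_k=0$. In case (b), $P_k\Pi f\in F^2_{p,\infty}\subset F^0_{p,2}$, and $P_k$ is elliptic on the range of $I-\Pi$. This gives the stated descriptions.

In the remaining cases we show that $f\in F^k_{p,2}$, so that $u\in\hh^p_k$ by Theorem \ref{A}. For $k<Q$ this is Lemma \ref{ell}(c). For $k\ge Q$, write $f=f'+f''$, where $f'$ is the projection onto $\ker\pp$. Since $\sum Z_J\in L^p$, we have $h\in F^{k-Q}_{p,2}$, and so $f''\in F^k_{p,2}$. If $b=0$ and $Q$ is even, $f'$ is constant. Otherwise $P_k$ is elliptic on $\ker\pp$, and $f'\in F^k_{p,2}$.

\emph{The case where $k=Q$ is even.} Let $u\in\hh^p_{Q,N}$. Subtract the formulas \eqref{e1} for $\partial_t^Qu$ at $t=2^{-J}$ and $t=\frac34\,2^{-J}$. This gives $\sup|T_Jh|\in L^p$, so $h\in F^0_{p,2}$. By \eqref{e1}, \eqref{log} and \eqref{up}, it follows that $u\in\hh^p_{Q,N}$ if and only if
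\begin{equation}\label{critN}
f\in F^Q_{p,\infty},\qquad\pp f\in F^0_{p,2},\qquad\sup_J|T_JP_Qf-c_*\Lambda_J\pp f|\in L^p .
\end{equation}
If $b=0$, the second condition gives $f\in F^Q_{p,2}$. The third then gives \eqref{cm}, so $u\in\hh^p_Q$. If $p\ge1$, the sequence $J^{-1}(T_JP_Qf-c_*\Lambda_Jh)$ tends to $0$ in $L^1$ and to $-c_*h$ in the sense of distributions. Hence $h=0$ and $P_Qf\in F^0_{p,2}$. By Lemma \ref{ell}(c), $f\in F^Q_{p,2}$, and again $u\in\hh^p_Q$.

In all cases $u\in\hh^p_{k,N}$ implies $\sup(\rr_J+Z_J)\in L^p$. So \eqref{nt} allows $\mm$ to be replaced by $\mm_\alpha$. Finally, if $kp\ge Q$, we have just seen that $h=0$ for $k=Q$, and Lemma \ref{van} gives this for $k>Q$.\qed

\section{Examples}

\subsection{End of the proof of Theorem \ref{B}(c)}
On the real ball, $D$ is a multiple of $(1-|x|^2)^2\Delta+2(n-2)(1-|x|^2)N$. For $\zeta\in\Sp$ this operator maps $\log|x-\zeta|$ to $(n-2)(1-|x|^2)$. Hence
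\[
u(x)=\log\frac{|x-\zeta|}{|x+\zeta|}
\]
is harmonic. We have $\mm[\nabla^ku](\xi)\lesssim|\xi-\zeta|^{-k}+|\xi+\zeta|^{-k}$, which lies in $L^p$ when $kp<n-1$. When $n$ is odd, $k\ge n-1$ and $kp\ge n-1$, every element of $\hh^p_k$ has $\pp f=0$, and so is constant.\qed

\subsection{Strict inclusion in Theorem \ref{C}(a) and (b)}
Recall that $\Pi_0=I$ if $b=0$.

\begin{lemma}\label{rw}
For all large $j$ there is a real $W_j$ in the range of $\Pi_0$, with spectrum in $\{\frac12<4^{-j}\lambda<1\}$, such that $\|W_j\|_\infty\lesssim1\lesssim\|W_j\|_2$. The sum of any infinite subfamily lies in $F^0_{p,\infty}\setminus F^0_{p,2}$.
\end{lemma}

\begin{proof}
Take a real $\psi\in C_c^\infty(\frac12,1)$ equal to $1$ on $[0.6,0.9]$. For large $j$, the operator $\Pi_0\psi(4^{-j}L)$ has norm at least $1$ on $L^2$. By the proof of Lemma \ref{ell}(a), its kernel $K$ obeys Lemma \ref{kernel}. The kernel is symmetric and invariant under a transitive group, so Schur's test gives $\|K(\cdot,\xi)\|_1\ge1$ for every $\xi$. By the decay of $K$ and the Cauchy--Schwarz inequality, $\|K(\cdot,\xi)\|_2^2\gtrsim2^{jQ}$.

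Let $(\xi_i)$ be a maximal $2^{-j}$-separated set and $W_j=2^{-jQ}\sum\pm K(\cdot,\xi_i)$. Then $\|W_j\|_\infty\lesssim1$ for all signs, and $\|W_j\|_2\gtrsim1$ for some. The non-zero blocks of a sum of $W_j$'s are the $W_j$ themselves. They do not tend to $0$ a.e., by bounded convergence.
\end{proof}

Take $f=\sum2^{-jk}W_j\in F^k_{p,\infty}\setminus F^k_{p,2}$. If $b\ge1$ then $\pp f=0$, and if $b\ge3$ then $\Pi f=f$. So in cases (a) and (b) the Poisson integral of $f$ lies in $\hh^p_{k,N}\setminus\hh^p_k$.\qed

\subsection{The critical order}
Here $Q$ is even.

\begin{lemma}\label{disc}
Let $W$ have finite spectrum. There are measures $W^{(R)}$, $R\ge1$, bounded in total variation, such that $W^{(R)}-W$ is orthogonal to $\ker\pp$ and
\[
\sup_R\Bigl\|\sum_J\bigl|T_JW^{(R)}-\mathbf 1_{J<R}W\bigr|\Bigr\|_p<\infty\qquad\text{for all }p<1 .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the normalized measure on a fibre. The $\eps$-neighbourhood of the fibre has measure $\lesssim\eps^a$. Lemma \ref{kernel}, and H\"older's inequality on dyadic shells around the fibre, give
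\begin{equation}\label{fib}
\|T_J(\psi\nu)\|_p^p\lesssim2^{-Ja(1-p)}\|\psi\|_\infty^p .
\end{equation}

Choose a maximal $2^{-R}$-separated set in the base of the fibration; it has $\lesssim2^{Ra}$ points. Move each point of $\Sp$ along a horizontal geodesic to the nearest of the corresponding fibres. Points move by at most $2^{-R}$, and horizontal transport is an isometry between fibres. So $\sigma$ is mapped to a combination $\nu^R$ of fibre measures with coefficients $\lesssim2^{-Ra}$.

For $J<R$, Lemma \ref{kernel} gives $|T_J(W\nu^R)-T_JW|\lesssim2^{J-R}$. Also $T_JW=W$ for all but finitely many $J$. For $J\ge R$, \eqref{fib} gives $\|T_J(W\nu^R)\|_p^p\lesssim2^{-(J-R)a(1-p)}$. So $W\nu^R$ satisfies the required bound.

If $b\ge1$, then $W$ has degree at most some $m_0$ on each fibre, so $W\nu^R-W$ is orthogonal to the $E_{m,\ell}$ with $m>m_0$. Let $\mathcal K$ be the part of $\ker\pp$ with $m\le m_0$, or the constants if $b=0$. It is finite-dimensional. The measures $\psi\nu$, with $\psi\in\mathcal K$ and $\nu$ a fibre measure, span its dual. Fix a basis of the dual among them. Subtracting from $W\nu^R$ a combination of this basis, with coefficients bounded in $R$, we achieve orthogonality. By \eqref{fib} the bound is preserved.
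\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Let $W$ be a joint eigenfunction with $\pp W\ne0$, and put $h=\sum_{i\ge1}2^{-i}W^{(2^i)}$. Then $h$ is orthogonal to $\ker\pp$, and
\[
T_Jh=\gamma_JW+\eps_J,\qquad\gamma_J=\sum_{i\ge1,\ 2^i>J}2^{-i}\simeq\frac1{J+1},
\]
where $\sum|\eps_J|\in L^p$ for all $p<1$. So $(T_Jh)\in L^p(\ell^2)$. Hence $h\in F^0_{p,2}$, and $f=\pp^{-1}h$ satisfies \eqref{cs}. On the other hand $W\ne0$ a.e., so $|\Lambda_Jh|\to\infty$ a.e. By \eqref{crit}, $\mm[N^Qu]=\infty$ a.e.
\end{proof}

\begin{proof}[Strict inclusion in Theorem \ref{C}(c)]
Choose inductively $j_1<R_1<2R_1<j_2<R_2<\cdots$. With the functions of Lemma \ref{rw}, put
\[
\varphi=\sum_iW_{j_i},\qquad h=\sum_i\frac1{R_i}\bigl(W_{j_i}^{(2R_i)}-W_{j_i}^{(R_i)}\bigr).
\]
If the $R_i$ are large enough, then $h$ is a measure orthogonal to $\ker\pp$, and
\[
T_Jh=\sum_iR_i^{-1}\mathbf 1_{R_i\le J<2R_i}W_{j_i}+\eps_J,\qquad\sum|\eps_J|\in L^p .
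\]
So $h\in F^0_{p,2}$ by Proposition \ref{hardy}. Up to the errors $\eps_j$, the difference $T_J\varphi-\Lambda_Jh$ is a single $W_{j_i}$ times a number in $[0,1]$. Hence $\sup_J|T_J\varphi-\Lambda_Jh|\in L^p$.

Now $\varphi\in\ker\pp$, and for $j_1$ large Lemma \ref{ell}(c) allows us to put $f=c_*P_Q^{-1}\varphi+\pp^{-1}h$. The first term lies in $F^Q_{p,\infty}\setminus F^Q_{p,2}$ and the second in $F^Q_{p,2}$. So $f$ satisfies \eqref{critN} but not \eqref{cm}.
\end{proof}

\begin{thebibliography}{NSW}
\bibitem[AS]{AS} M. Abramowitz and I. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.
\bibitem[ABC]{ABC} P. Ahern, J. Bruna and C. Cascante, $H^p$-theory for generalized $\mathcal M$-harmonic functions in the unit ball, \emph{Indiana Univ. Math. J.} 45 (1996).
\bibitem[BLP]{BLP} R. Bettiol, E. Lauret and P. Piccione, Full Laplace spectrum of distance spheres in symmetric spaces of rank one, \emph{Bull. London Math. Soc.} 54 (2022).
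\bibitem[BEY]{BEY} P. Blaschke, M. Engli\v s and E.-H. Youssfi, A Moebius invariant space of $H$-harmonic functions on the ball, arXiv:2404.07384.
\bibitem[BBG]{BBG} A. Bonami, J. Bruna and S. Grellier, On Hardy, BMO and Lipschitz spaces of invariant harmonic functions in the unit ball, \emph{Proc. London Math. Soc.} 77 (1998).
\bibitem[BPT]{BPT} H.-Q. Bui, M. Paluszy\'nski and M. Taibleson, A maximal function characterization of weighted Besov--Lipschitz and Triebel--Lizorkin spaces, \emph{Studia Math.} 119 (1996).
\bibitem[Ci]{Ci} P. Cifuentes, $H^p$-classes on rank one symmetric spaces of noncompact type, I, \emph{Trans. Amer. Math. Soc.} 294 (1986); II, \emph{Bull. Sci. Math.} 108 (1984).
\bibitem[FS]{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, \emph{Acta Math.} 129 (1972).
\bibitem[GLY]{GLY} L. Grafakos, L. Liu and D. Yang, Vector-valued singular integrals and maximal functions on spaces of homogeneous type, \emph{Math. Scand.} 104 (2009).
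\bibitem[Gr]{Gr} C. R. Graham, The Dirichlet problem for the Bergman Laplacian I, \emph{Comm. Partial Differential Equations} 8 (1983).
\bibitem[GZ]{GZ} C. R. Graham and M. Zworski, Scattering matrix in conformal geometry, \emph{Invent. Math.} 152 (2003).
\bibitem[GJ]{GJ} S. Grellier and P. Jaming, Harmonic functions on the real hyperbolic ball II: Hardy and Lipschitz spaces, arXiv:math/9902053; revised version in \emph{Math. Nachr.} 268 (2004).
\bibitem[He]{He} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, Amer. Math. Soc., 1994.
\bibitem[Ja1]{Ja1} P. Jaming, Harmonic functions on the real hyperbolic ball I: Boundary values and atomic decomposition of Hardy spaces, \emph{Colloq. Math.} 80 (1999).
\bibitem[Ja2]{Ja2} P. Jaming, Harmonic functions on classical rank one balls, \emph{Boll. Unione Mat. Ital. B} (8) 4 (2001).
\bibitem[JS]{JS} D. Jerison and A. S\'anchez-Calle, Estimates for the heat kernel for a sum of squares of vector fields, \emph{Indiana Univ. Math. J.} 35 (1986).
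\bibitem[Me]{Me} R. Melrose, Propagation for the wave group of a positive subelliptic second-order differential operator, in \emph{Hyperbolic Equations and Related Topics}, Academic Press, 1986.
\bibitem[NSW]{NSW} A. Nagel, E. M. Stein and S. Wainger, Balls and metrics defined by vector fields I, \emph{Acta Math.} 155 (1985).
\bibitem[Pe]{Pe} J. Peetre, On spaces of Triebel--Lizorkin type, \emph{Ark. Mat.} 13 (1975).
\bibitem[RW]{RW} J. Ryll and P. Wojtaszczyk, On homogeneous polynomials on a complex ball, \emph{Trans. Amer. Math. Soc.} 276 (1983).
\bibitem[Sh]{Sh} J. H. Shapiro, Linear topological properties of the harmonic Hardy spaces $h^p$ for $0<p<1$, \emph{Illinois J. Math.} 29 (1985).
\bibitem[St]{St} M. Stoll, \emph{Harmonic and Subharmonic Function Theory on the Hyperbolic Ball}, Cambridge Univ. Press, 2016.
\bibitem[TL]{TL} S. Tan and H.-P. Li, Transversal H\"older criteria and Dini--Zygmund endpoint regularity for hyperbolic harmonic mappings, arXiv:2608.13927.
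\bibitem[Ur]{Ur} A. E. \"Ureyen, $\mathcal H$-harmonic Bergman--Besov spaces on the real hyperbolic ball, arXiv:2604.26728.
\end{thebibliography}

\end{document}
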